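# Determinizing Deallocation Automata by a Single Subset Construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deallocation automata are nominal automata over words in which names are explicitly allocated and released. Prucker, Milius and Schröder have shown that they can be determinized under local freshness semantics, using five successive constructions that lead to finite automata and back. We give a short, self-contained proof with one construction. We cut the $\alpha$-closure of the language of each state into slices according to the left-open names of its words, and run a subset construction on slices in which the brackets of the input say which names to remember. The proof covers arbitrary initial states. For closed languages, the resulting automaton has an $\alpha$-closed language and no larger degree than the given one. Slices also give a short proof of the Kleene theorem for the model.

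## 1 Introduction

Words over an infinite alphabet model sequences of data, such as identifiers or memory addresses. The standard acceptors for such words are register automata [7] and their counterparts over nominal sets [2]. These models generally cannot be determinized: a single state holds boundedly many names, but the set of states reached on a given input need not.

Prucker, Milius and Schröder [10] have found that this changes when the input marks where names are allocated and deallocated. Their *non-deterministic deallocation automata (NDA)* read words with such marks. The *local freshness semantics* $\mathcal D(L_\alpha(A))$ of an NDA $A$ is obtained by closing the accepted language under renaming of bound names and then erasing the marks. Their determinization theorem states that every NDA $A$ has a *deterministic* deallocation automaton (DDA) $A'$ whose data language $L_D(A')$ equals $\mathcal D(L_\alpha(A))$. Their proof first passes to a strong nominal state set. It then applies name dropping, restriction to a finite alphabet, a disciplining step, the powerset construction and nominalization, each with its own correctness argument.

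We prove the theorem directly (Theorem 6.6), from two observations.

1. Group the $\alpha$-variants of the words accepted by a state according to their left-open (i.e. free) names, and call the groups *slices*. Only finitely many slices have their left-open names in a given finite set, and removing a given first letter from a slice leaves a union of slices (Section 5).
2. A name $a$ can be marked in four ways. These match the four possibilities for whether $a$ is in memory before and after it is read.

A state of our DDA is therefore a set $S$ of names of bounded size together with a set of slices over $S$. The marks update $S$, and the underlying name updates the slices (Section 6). No intermediate automaton is needed.

We use no result of [10], and rely only on four textbook facts about nominal sets. The theorem is stated in [10] for all NDA, but the discussion and proof there assume that accepted words have no left-open names. Our proof does not need this assumption. Section 7 derives the Kleene theorem of [10] from the same lemmas; neither that section nor the appendix is needed for determinization.

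**Related work.** The model and the theorem are from [10], which builds on dynamic sequences [6] and on regular non-deterministic nominal automata (RNNA) [11]. We know of no other proof of the theorem. The idea that the label of a transition should announce every change of memory is the *discipline* of [10]; releasing a name at its last use also underlies the normal forms for session automata [3]. The elementary Lemmas 3.3(1) and 4.2 appear in [10] and are proved again here. Slices are a language-level counterpart of name dropping, which is due to Schröder, Kozen, Milius and Wißmann [11]. Splitting derivatives into unions, and defining transitions by inclusion of languages, are familiar from partial derivatives [1] and residual automata [5, 8]. Clemente, Lasota and Piórkowski [4] use macrostates of bounded support to study determinizability of register automata.

## 2 Preliminaries

**Nominal sets.** Let $\mathbb A$ be a countably infinite set of *names*. Permutations of $\mathbb A$ are assumed to move only finitely many names, and $\mathsf{Fix}(S)$ is the group of those that fix $S\subseteq\mathbb A$ pointwise. Given an action of the permutations on a set, $S$ *supports* an element $x$ if $\pi\cdot x=x$ for all $\pi\in\mathsf{Fix}(S)$. The set is *nominal* if all its elements have finite supports, and *orbit-finite* if it has finitely many orbits. Permutations act on tuples, words and subsets elementwise. Subsets, relations and maps are *equivariant* if they are preserved by the action. We use the following facts ([9]; see also [11, Section 2]).

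- **(N1)** Each element $x$ of a nominal set has a least finite support $\mathsf{supp}(x)$. The map $\mathsf{supp}$ is equivariant, and $\mathsf{supp}(f(x))\subseteq\mathsf{supp}(x)$ for equivariant $f$.
- **(N2)** The support of a tuple or finite set is the union of the supports of its members.
- **(N3)** The *abstraction* $\langle a\rangle x$ has support $\mathsf{supp}(x)\setminus\{a\}$. We have $\langle a\rangle x=\langle b\rangle y$ iff either $(a,x)=(b,y)$, or $b\notin\mathsf{supp}(x)$ and $y=(a\,b)\cdot x$.
- **(N4)** A finite set of names supports only finitely many elements of an orbit-finite nominal set.

## 3 Words with Deallocation

The alphabet $\hat{\mathbb A}$ has four letters for each name $a$:

| | not closing | closing |
|---|---|---|
| **not binding** | $a$ | $a]\!]$ |
| **binding** | $[\![a$ | $[\![a]\!]$ |

The map $\mathsf{db}$ sends each of these letters to its *name* $a$, and extends to words. A name is *left-open* in $w$ if its first occurrence is not binding. Thus the set of left-open names is given by $\mathsf{LO}(\epsilon)=\emptyset$ and, for a letter $\gamma$ with name $a$,

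$$
\mathsf{LO}(\gamma v)=\begin{cases}\mathsf{LO}(v)\setminus\{a\}&\text{if $\gamma$ is binding,}\\ \mathsf{LO}(v)\cup\{a\}&\text{otherwise.}\end{cases}\tag{$*$}
$$

A word is *right non-shadowing (rns)* if $\mathsf{db}(\gamma)\notin\mathsf{LO}(v)$ for each of its suffixes $\gamma v$ with $\gamma$ closing.

**Definition 3.1.** The relation $\equiv_\alpha$ of *$\alpha$-equivalence* is the least equivalence relation on rns words such that

- **(α1)** $[\![a\,v\equiv_\alpha[\![b\,((a\,b)\cdot v)$ if $b$ does not occur in $v$;
- **(α2)** $[\![a]\!]v\equiv_\alpha[\![b]\!]v$ if $a,b\notin\mathsf{LO}(v)$;
- **(α3)** $\gamma v\equiv_\alpha\gamma v'$ if $v\equiv_\alpha v'$ and $\gamma v$ is rns.

The rules are equivariant and preserve length and left-open names, so the same holds for $\equiv_\alpha$. In particular, $\gamma v'$ is rns in (α3).

**Remark 3.2.** These definitions agree with those of [10]. Let $\mathsf{RC}(u)$ be the set of names whose last occurrence in $u$ is closing. In [10], a word is rns if $\mathsf{RC}(u)\cap\mathsf{LO}(v)=\emptyset$ for all its decompositions $uv$. Moving the cut to just after the last occurrence in $u$ of an offending name gives our condition. Of the five rules for $\equiv_\alpha$ in [10], Rule 1 is an instance of reflexivity, Rule 2 amounts to (α1) by (N3), Rules 3 and 4 are cases of (α3), and Rule 5 combines (α2) with the remaining case of (α3).

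The next lemma contains all we need to know about $\alpha$-equivalence.

**Lemma 3.3.** *Let $w$ be rns.*

1. *If $\pi\in\mathsf{Fix}(\mathsf{LO}(w))$, then $\pi\cdot w\equiv_\alpha w$.*
2. *If $w\equiv_\alpha\gamma v$, then $\pi\cdot w=\gamma v'$ for some $\pi\in\mathsf{Fix}(\mathsf{LO}(w))$ and some $v'\equiv_\alpha v$.*

*Proof.* (1) We use induction on the length of $w$, the empty word being trivial. If the first letter of $w$ is not binding, then its name is left-open and hence fixed by $\pi$. If it is binding, use (α1) or (α2) to change its name to one that is fixed by $\pi$ and does not occur in $w$. In both cases $w\equiv_\alpha\gamma v$ with $\pi\cdot\gamma=\gamma$. By $(*)$, $\pi$ fixes $\mathsf{LO}(v)$ pointwise. Equivariance, induction and (α3) give
$$\pi\cdot w\equiv_\alpha\gamma(\pi\cdot v)\equiv_\alpha\gamma v\equiv_\alpha w.$$

(2) For non-empty rns words, write $w\approx w'$ if they have the same first letter and $\alpha$-equivalent tails. This is an equivariant equivalence relation. Hence the condition
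$$\mathsf{LO}(w)=\mathsf{LO}(w')\quad\text{and}\quad\pi\cdot w\approx w'\text{ for some }\pi\in\mathsf{Fix}(\mathsf{LO}(w))$$
also defines an equivalence relation, and it suffices to check it for the conclusions of the three rules. For (α3), take $\pi=\mathrm{id}$. For (α1) and (α2), take $\pi=(a\,b)$; in the latter case $(a\,b)\cdot v\equiv_\alpha v$ by (1). ∎

## 4 Deallocation Automata

**Definition 4.1** ([10]). An *NDA* $A=(Q,\Delta,i,F)$ consists of an orbit-finite nominal set $Q$ of states, an equivariant transition relation $\Delta\subseteq Q\times\hat{\mathbb A}\times Q$, an initial state $i$, and an equivariant set $F$ of final states, subject to three conditions.

- *Left $\alpha$-invariance:* if $q\xrightarrow{\gamma}q'$, where $\gamma$ is binding with name $a$, and $\langle a\rangle q'=\langle b\rangle q''$, then $q\xrightarrow{(a\,b)\cdot\gamma}q''$.
- *Name erasure:* if $q\xrightarrow{\gamma}q'$ and $\gamma$ is closing, then $\mathsf{db}(\gamma)\notin\mathsf{supp}(q')$.
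- *Finite branching:* for each $q$, the transitions $q\xrightarrow{\gamma}q'$ yield only finitely many pairs $(\mathsf{db}(\gamma),q')$ with $\gamma$ not binding, and only finitely many abstractions $\langle\mathsf{db}(\gamma)\rangle q'$ with $\gamma$ binding.

It is a *DDA* if every state has at most one $\gamma$-successor for each $\gamma\in\hat{\mathbb A}$. Its *degree* is $\deg(A)=\max_{q\in Q}|\mathsf{supp}(q)|$.

**Lemma 4.2.** *In every NDA, the following hold.*

1. *If $q\xrightarrow{\gamma}q'$ and $a=\mathsf{db}(\gamma)$, then $\mathsf{supp}(q')\subseteq\mathsf{supp}(q)\cup\{a\}$, and $a\in\mathsf{supp}(q)$ unless $\gamma$ is binding.*
2. *Every word $w$ accepted by a state $q$ is rns and satisfies $\mathsf{LO}(w)\subseteq\mathsf{supp}(q)$.*

*Proof.* The two finite sets in the branching condition depend equivariantly on $q$, so (1) follows from (N1)–(N3). The inclusion in (2) follows from (1) and $(*)$ by induction on $w$. Applied to the suffixes of $w$, it shows together with name erasure that $w$ is rns. ∎

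We write $L_0(q)$ for the set of words accepted by $q$, and $\overline L(q)$ for its closure under $\equiv_\alpha$. Both depend equivariantly on $q$. The *literal language* of $A$ is $L_0(A)=L_0(i)$, and the *alphatic language* $L_\alpha(A)$ is the set of $\alpha$-equivalence classes of its words. The *data language* and the *local freshness semantics* of $A$ are, respectively,
$$L_D(A)=\mathsf{db}[L_0(i)]\qquad\text{and}\qquad\mathcal D(L_\alpha(A))=\mathsf{db}[\overline L(i)].$$
A language is *closed* if its words have no left-open names, and *$\alpha$-closed* if it is closed under $\equiv_\alpha$.

**Lemma 4.3.** *If $\gamma v\in\overline L(q)$, then there are $\pi\in\mathsf{Fix}(\mathsf{LO}(\gamma v))$ and a transition $\pi\cdot q\xrightarrow{\gamma}q'$ with $v\in\overline L(q')$.*

*Proof.* Let $q$ accept $w\equiv_\alpha\gamma v$, and take $\pi$ and $v'$ from Lemma 3.3(2). Then $\pi\cdot q$ accepts $\pi\cdot w=\gamma v'$. Take the first transition of an accepting run. ∎

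## 5 Slices

Fix an NDA $A=(Q,\Delta,i,F)$.

**Definition 5.1.** A *slice* of a state $q$ is a non-empty language of the form
$$K(q,T)=\{w\in\overline L(q)\mid\mathsf{LO}(w)=T\}.$$
For a slice $K$, we write $\mathsf{LO}(K)$ for the set $T$ common to its words. Let $\mathcal K$ be the set of all slices of states of $A$, and put $\mathcal K_S=\{K\in\mathcal K\mid\mathsf{LO}(K)\subseteq S\}$.

**Lemma 5.2.** *Every slice $K$ has support $\mathsf{supp}(K)=\mathsf{LO}(K)$, of size at most $\deg(A)$. The set $\mathcal K$ is an orbit-finite nominal set, and $\mathcal K_S$ is finite for finite $S$.*

*Proof.* Slices are $\alpha$-closed, so $\mathsf{LO}(K)$ supports $K$ by Lemma 3.3(1). It is the least support by (N1), as $\mathsf{LO}$ is equivariant. If $K(q,T)$ is non-empty, then $T\subseteq\mathsf{supp}(q)$ by Lemma 4.2(2), which gives the size bound. Since $\pi\cdot K(q,T)=K(\pi\cdot q,\pi\cdot T)$, each orbit of $Q$ contributes at most $2^{\deg(A)}$ orbits to $\mathcal K$. The last claim follows by (N4). ∎

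**Lemma 5.3.** *If $K$ is a slice and $\gamma v\in K$, then there is a slice $K'$ with $v\in K'$ and $\gamma K'\subseteq K$.*

*Proof.* Let $K=K(q,T)$. Take $\pi\in\mathsf{Fix}(T)$ and $\pi\cdot q\xrightarrow{\gamma}q'$ from Lemma 4.3. Then $v$ lies in $K'=K(q',\mathsf{LO}(v))$.

Let $u\in K'$, say $u\equiv_\alpha u'\in L_0(q')$. The word $\gamma u'$ is accepted by $\pi\cdot q$ and hence is rns, so $\gamma u\in\overline L(\pi\cdot q)$ by (α3). Moreover, $\mathsf{LO}(\gamma u)=\mathsf{LO}(\gamma v)=T$ by $(*)$. Thus $\gamma u\in K(\pi\cdot q,T)=\pi\cdot K$, and $\pi\cdot K=K$ by Lemma 5.2. ∎

## 6 Determinization

Fix a finite set $C$ containing all left-open names of words in $L_0(A)$. We can always take $C=\mathsf{supp}(i)$ by Lemma 4.2(2), and we can take $C=\emptyset$ if $L_0(A)$ is closed.

**Construction 6.1.** The states of $A'$ are the pairs $(S,X)$ with
$$S\subseteq\mathbb A,\qquad |S|\le\deg(A)+|C|,\qquad X\subseteq\mathcal K_S.$$
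The initial state is $(C,X_0)$, where $X_0$ is the set of slices of $i$. A state $(S,X)$ is final if $|S|=|C|$ and some slice in $X$ contains $\epsilon$. For two states and a letter $\gamma$ with name $a$, we have $(S,X)\xrightarrow{\gamma}(S',X')$ iff both of the following hold.

- **(T1)** $S\setminus\{a\}=S'\setminus\{a\}$; the letter $\gamma$ is binding iff $a\notin S$; and it is closing iff $a\notin S'$.
- **(T2)** $X'=\{K'\in\mathcal K_{S'}\mid\beta K'\subseteq K\text{ for some }K\in X\text{ and some letter }\beta\text{ with name }a\}$.

**Lemma 6.2.** *$A'$ is a DDA of degree at most $\deg(A)+|C|$.*

*Proof.* By Lemma 5.2, a state $(S,X)$ has support $S$, and there are finitely many states for each $S$. Sets of names of equal finite size lie in one orbit, so the state set is orbit-finite. Transitions and final states are equivariant by their definition. Determinism and name erasure are immediate from (T1) and (T2). A non-binding letter read from $(S,X)$ has its name in $S$, so there are finitely many such transitions.

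Now let $p=(S,X)\xrightarrow{\gamma}p'$, where $\gamma$ is binding with name $a$. By (T1), $a\notin S$ and $S\subseteq\mathsf{supp}(p')\subseteq S\cup\{a\}$. So for $b\ne a$, we have $b\notin S$ iff $b\notin\mathsf{supp}(p')$. For each such $b$, the swap $(a\,b)$ fixes $p$, whence
$$p\xrightarrow{(a\,b)\cdot\gamma}(a\,b)\cdot p'.$$
By (N3), this is left $\alpha$-invariance. By (T1) and determinism, these transitions and the given one are the only ones from $p$ whose label carries the same brackets as $\gamma$. They all yield the abstraction $\langle a\rangle p'$, so branching is finite. ∎

To accept a word of a slice, $A'$ keeps in memory the names in $C$ and the left-open names of the rest of that word.

**Lemma 6.3 (Completeness).** *Let $(S,X)$ be a state, let $w\in K\in X$, and suppose that $S=C\cup\mathsf{LO}(w)$. Then $(S,X)$ accepts a word $w'$ with $\mathsf{db}(w')=\mathsf{db}(w)$.*

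*Proof.* We use induction on $w$. If $w=\epsilon$, then $S=C$ and the state is final. Let $w=\beta v$ and $a=\mathsf{db}(\beta)$. Lemma 5.3 gives a slice $K'\ni v$ with $\beta K'\subseteq K$. The set $S'=C\cup\mathsf{LO}(v)$ has at most $\deg(A)+|C|$ elements by Lemma 5.2, and agrees with $S$ outside $a$ by $(*)$. So there is a letter $\gamma$ with name $a$ that satisfies (T1). We obtain a transition $(S,X)\xrightarrow{\gamma}(S',X')$, and $K'\in X'$ by (T2). By induction, $(S',X')$ accepts some $v'$ with $\mathsf{db}(v')=\mathsf{db}(v)$. Take $w'=\gamma v'$. ∎

**Lemma 6.4 (Soundness).** *If $w\in\overline L(S,X)$, then $\mathsf{db}(w)\in\mathsf{db}[K]$ for some $K\in X$ with $\mathsf{LO}(K)\subseteq\mathsf{LO}(w)$.*

*Proof.* We use induction on $w$. If $w=\epsilon$, then the state is final, and we take a slice in $X$ containing $\epsilon$. Let $w=\gamma v$ and $a=\mathsf{db}(\gamma)$. Lemma 4.3, applied to $A'$, gives $\pi\in\mathsf{Fix}(\mathsf{LO}(w))$ and a transition
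$$(\pi\cdot S,\pi\cdot X)\xrightarrow{\gamma}(S',X')\quad\text{with}\quad v\in\overline L(S',X').$$
By induction, $\mathsf{db}(v)\in\mathsf{db}[K']$ for some $K'\in X'$ with $\mathsf{LO}(K')\subseteq\mathsf{LO}(v)$. By (T2), $\beta K'\subseteq K$ for some $K\in\pi\cdot X$ and some $\beta$ with name $a$. Hence $\mathsf{db}(w)\in\mathsf{db}[K]$ and $\mathsf{LO}(K)\subseteq\mathsf{LO}(v)\cup\{a\}$. If $\gamma$ is binding, then $a\notin\pi\cdot S$ by (T1), so $a\notin\mathsf{LO}(K)$. In either case of $(*)$, we thus have $\mathsf{LO}(K)\subseteq\mathsf{LO}(w)$. Finally, Lemma 5.2 gives $K=\pi^{-1}\cdot K\in X$. ∎

**Theorem 6.5 (Determinization, explicit form).** *The DDA $A'$ satisfies*
$$L_D(A')=\mathcal D(L_\alpha(A'))=\mathcal D(L_\alpha(A)).$$
*If $C=\emptyset$, then $L_0(A')$ is $\alpha$-closed.*

*Proof.* The union of the slices in $X_0$ is $\overline L(i)$, and all its words have their left-open names in $C$. Hence
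$$\mathcal D(L_\alpha(A))\subseteq L_D(A')\subseteq\mathcal D(L_\alpha(A'))\subseteq\mathcal D(L_\alpha(A)),$$
where the first inclusion is Lemma 6.3, the second is trivial, and the third is Lemma 6.4.

Let $C=\emptyset$. Then final states have $S=\emptyset$, so comparing (T1) with $(*)$ shows that every word accepted by $(S,X)$ has $S$ as its set of left-open names. The permutation in Lemma 4.3 therefore fixes the state. By induction on words, $\overline L(p)=L_0(p)$ for every state $p$ of $A'$. ∎

Taking $C=\mathsf{supp}(i)$ in general and $C=\emptyset$ for closed languages, we obtain the theorem of [10], with the degree bounds of Lemma 6.2.

**Theorem 6.6 (Determinization).** *Every NDA $A$ has a DDA $A'$ of degree at most $2\deg(A)$ with $L_D(A')=\mathcal D(L_\alpha(A'))=\mathcal D(L_\alpha(A))$. If $L_0(A)$ is closed, then $A'$ can be chosen with degree at most $\deg(A)$ and with an $\alpha$-closed literal language.* ∎

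**Remark 6.7.** The construction can be carried out without testing inclusion of languages. Replace $K(q,T)$ by its *code* $(T,\mathsf{Fix}(T)\cdot q)$, where $T\subseteq\mathsf{supp}(q)$. This code determines $K(q,T)$ and has support $T$, and codes form an orbit-finite set. In (T2), replace $\beta K'\subseteq K$ by the condition from which the proof of Lemma 5.3 derives it: $A$ has a $\beta$-transition from a state in the code of $K$ to a state in the code of $K'$, and their sets $T$ and $T'$ are related as in $(*)$. The proofs above apply unchanged.

The construction in [10] always aims at a DDA with an $\alpha$-closed literal language. Without the assumption of closedness, no such DDA need exist.

**Example 6.8.** Let $U$ be a set of three names. The language $\{xc\mid c\in U,\ x\in\mathbb A\setminus\{c\}\}$ is the local freshness semantics of an NDA, but it is not the data language of any DDA whose literal language is $\alpha$-closed. The proof is in the appendix.

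## 7 Closure under α-Equivalence and the Kleene Theorem

Slices can also serve as the states of a non-deterministic automaton. This recovers two further results of [10]; the proofs are in the appendix.

A *pre-NDA* is defined like an NDA, except that the three conditions of Definition 4.1 are replaced by the statement of Lemma 4.2(2). Every NDA is a pre-NDA, and the proofs of Lemmas 4.3, 5.2 and 5.3 apply verbatim to pre-NDA.

**Proposition 7.1.** *For every pre-NDA $A$, there is an NDA whose literal language is the $\alpha$-closure of $L_0(A)$.*

For a regular expression $r$ over $\hat{\mathbb A}$, let $\mathsf{RC}(r)$ and $\mathsf{LO}(r)$ be the unions of $\mathsf{RC}(w)$ and $\mathsf{LO}(w)$ over $w\in L(r)$. A *regular deallocation expression* is one in which $\mathsf{RC}(r_1)\cap\mathsf{LO}(r_2)=\emptyset$ for each subexpression $r_1r_2$, and $\mathsf{RC}(r_1)\cap\mathsf{LO}(r_1)=\emptyset$ for each subexpression $r_1^*$. (We write out the letters $[\![a]\!]$, which [10] abbreviates by "?".)

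**Theorem 7.2 (Kleene theorem).** *NDA and regular deallocation expressions define the same languages up to $\alpha$-equivalence.*

## 8 Conclusions

We have determinized deallocation automata by one subset construction on slices. The construction stays orbit-finite because a slice depends only on its left-open names, and reading a letter changes these names only at the name being read. The brackets of the letter record that change. We have not tried to minimize the number of orbits, and we leave open how far the degree bound can be lowered for languages that are not closed.

## A Deferred Proofs

### Details for Example 6.8

Take as states all three-element sets $V$ of names, all names $c$, and one final state $f$ with empty support. The transitions are $V\xrightarrow{[\![a}c$ for $c\in V$ and $a\neq c$, and $c\xrightarrow{c}f$. With initial state $U=\{c_1,c_2,c_3\}$, this NDA has the stated semantics.

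Suppose that a DDA with initial state $p$ has this data language and an $\alpha$-closed literal language. Choose $x\notin\mathsf{supp}(p)\cup U$. For each $j$, the DDA accepts a word $\gamma_j\delta_j$ with $\mathsf{db}(\gamma_j\delta_j)=xc_j$. The letter $\gamma_j$ is binding by Lemma 4.2(1). The letter $\delta_j$ is not binding, since otherwise Lemma 3.3(1) would let us replace $c_j$ by a name outside $U\cup\{x\}$. There are only two binding letters with name $x$, so we may assume that $\gamma_1=\gamma_2=\gamma$.

Put $\pi=(x\,c_2)$. By Lemma 3.3(1), the word $(\pi\cdot\gamma)\delta_1$ is accepted, so there is a transition $p\xrightarrow{\pi\cdot\gamma}r$. Lemma 4.2(1) gives $x\notin\mathsf{supp}(r)$. Hence $p\xrightarrow{\gamma}\pi\cdot r$ by left $\alpha$-invariance, and $c_2\notin\mathsf{supp}(\pi\cdot r)$. By determinism, $\pi\cdot r$ accepts $\delta_2$. This contradicts Lemma 4.2(2). ∎

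### Proof of Proposition 7.1

Take as states the slices and the languages $\overline L(q)$, with initial state $\overline L(i)$. They form an orbit-finite nominal set, and each is a finite union of slices. A state is final if it contains $\epsilon$, and $K\xrightarrow{\gamma}K'$ iff $K'$ is a slice and $\gamma K'\subseteq K$. These definitions are equivariant. By Lemma 5.3 and induction on words, each state $K$ accepts exactly the language $K$.

To check the three conditions, let $K\xrightarrow{\gamma}K'$ and $a=\mathsf{db}(\gamma)$. Recall that $\mathsf{supp}(K')=\mathsf{LO}(K')$.

- If $\gamma$ is binding and $b\notin\mathsf{LO}(K')$, then $(a\,b)$ fixes the left-open names of all words in $\gamma K'$. As $K$ is $\alpha$-closed, Lemma 3.3(1) gives $(a\,b)\cdot(\gamma K')\subseteq K$. This is left $\alpha$-invariance.
- If $\gamma$ is closing, then $a\notin\mathsf{LO}(K')$, since the words of $\gamma K'$ are rns. This is name erasure.
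- Only finitely many names are left-open in words of $K$. By $(*)$, they support $(a,K')$ if $\gamma$ is not binding, and $\langle a\rangle K'$ if it is. These pairs and abstractions range over the orbit-finite set $\mathbb A\times\mathcal K$ and a quotient of it, so (N4) gives finite branching. ∎

### Proof of Theorem 7.2

Regular languages below are over finite subalphabets of $\hat{\mathbb A}$.

*Regular deallocation expressions denote exactly the regular languages of rns words.* A word fails to be rns iff the name of some closing letter next occurs in a non-binding letter. In a concatenation of rns words, these two letters must lie in distinct factors $u$ and $v$, and the name then lies in $\mathsf{RC}(u)\cap\mathsf{LO}(v)$. By structural induction, regular deallocation expressions thus denote only rns words. Conversely, a non-empty regular language of rns words has an expression not containing $\emptyset$. Every word denoted by a subexpression is then a factor of an rns word, hence rns. This gives the side conditions by Remark 3.2. The empty language is denoted by $\emptyset$.

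*From NDA to regular languages.* Choose a finite set $S\supseteq\mathsf{supp}(i)$ with $|S|>\deg(A)$. Consider the finite automaton with state set $\mathcal K_S$ in which $K\xrightarrow{\gamma}K'$ iff $\mathsf{db}(\gamma)\in S$ and $\gamma K'\subseteq K$. Its initial states are the slices of $i$, and its final states are those containing $\epsilon$. It accepts only words of $\overline L(i)$.

Conversely, we show by induction on length that every $w\in K\in\mathcal K_S$ is $\alpha$-equivalent to a word accepted from $K$. This is clear for $\epsilon$, so let $w=\gamma v$. If $\mathsf{db}(\gamma)\notin S$, swap this name with one in $S\setminus\mathsf{LO}(K)$; by Lemma 3.3(1), this preserves the $\alpha$-equivalence class of $w$. We may thus assume that $\mathsf{db}(\gamma)\in S$. The slice $K'\ni v$ of Lemma 5.3 then lies in $\mathcal K_S$ by $(*)$, and induction and (α3) finish the argument.

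*From regular languages to NDA.* Let $L$ be a regular language of rns words. It has finitely many residuals $u^{-1}L=\{v\mid uv\in L\}$, and only finitely many names occur in them. So the languages $\pi\cdot(u^{-1}L)$ form an orbit-finite nominal set. Take them as states, with initial state $L$, transitions $M\xrightarrow{\gamma}\gamma^{-1}M$, and $M$ final iff $\epsilon\in M$. Each state $M$ accepts exactly the language $M$, which consists of rns words. Every name occurring in $M$ lies in $\mathsf{supp}(M)$, since swapping it with any name not occurring in $M$ changes $M$. This automaton is therefore a pre-NDA accepting $L$, and Proposition 7.1 applies. ∎
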